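\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title{Certified Uniform Approximation of Parameter-Dependent Eigenvalues and Singular Values from a Few Random Samples}
\author{Claude}
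\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study projection methods that approximate the low eigenvalues of a large parameter-dependent Hermitian matrix, or the low singular values of a non-Hermitian one, on an entire convex parameter domain. Existing greedy methods guarantee their tolerance only on a training set, or rely on a global optimization that is affordable for very few parameters. We prove that the whole continuum can be certified, with high probability, by tests at random parameter values. The number of tests is independent of the accuracy and of the number of parameters, and eigenvalues may cross arbitrarily. The resulting subspace framework needs only linear solves. Up to an additive logarithmic term, its subspace is at most ten times larger than the best one for a wider spectral window and a smaller tolerance. For arbitrarily many parameters of decaying influence, the total number of solves is polynomial in the inverse accuracy. In the second part, we obtain randomized and deterministic certificates for the smallest singular value that use no linear programming, which answers a question of Manucci, Mengi and Guglielmi. Lower bounds show that deterministic sampling cannot achieve a comparable number of tests.
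\end{abstract}

\section{Introduction and motivations}

Let $\calD\subset\R^p$ be compact and convex with nonempty interior, and let
\begin{equation}\label{eq:sep}
A(\mu)=\theta_1(\mu)A_1+\dots+\theta_\kappa(\mu)A_\kappa\in\C^{n\times n},
\end{equation}
where $n$ is large and the $\theta_i$ are real analytic. If $A(\mu)$ is Hermitian, the task is to find a small subspace $\calV$, with orthonormal basis $V$, for which
\[
\max_{\mu\in\calD}\ \big\{\lambda_{\min}(V^*A(\mu)V)-\lambda_{\min}(A(\mu))\big\}
\]
is below a given tolerance, and to know that it is. In the non-Hermitian case the same is asked of $\sigma_{\min}(A(\mu)V)-\sigma_{\min}(A(\mu))$. These quantities are the stability constants in reduced basis error estimates. They also give ground state energies and pseudospectra.

The hard part is the guarantee. A projected eigenvalue is always an upper bound. It fails to be accurate when an eigenvalue whose eigenvector is missing from $\calV$ becomes the smallest one, and this may happen on a tiny part of $\calD$. Eigenvectors jump at such crossings, so their smoothness cannot be invoked. We work instead with a high power of the resolvent. It damps the upper spectrum, and it remains analytic through all crossings. Its distance from $\calV$ therefore cannot be very small on half of $\calD$ without being small everywhere.

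\subsection{State of the art}

The successive constraint method \cite{HRSP} and its subspace version \cite{SK} compute lower bounds by linear programming. They enforce the tolerance on a finite training set, as does the eigenspace method of \cite{MSZ}. Manucci, Mengi and Guglielmi \cite{MMG} enforce it on all of $\calD$ by maximizing the gap between the bounds globally. They prove convergence, without a rate, under assumptions that include a uniform spectral gap. Their guarantee requires the global maximum of a nonsmooth nonconvex function, which they consider within reach for a small number of parameters, such as one or two.

For singular values, one can treat $A(\mu)^*A(\mu)$ as in \cite{SK}, or use the variants in \cite{HKCHP,Sir}. It is observed in \cite{MMG} that the first route is expensive in $\kappa$ and that its linear programming bounds stagnate. The alternative proposed there has no certificate, and finding an efficient one is left open. The recent guaranteed inf-sup bounds of \cite{CF} concern a single operator.

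A priori rates are known for simple eigenvalues and isolated clusters \cite{AS,GSH,SK}. The closest work to ours in spirit is that of Cohen, Dahmen, DeVore and Nichols \cite{CDDN}. For problems with an analytic solution map, they replace the continuum by random training sets whose size is polynomial in the inverse accuracy. Random vectors are used for error estimation on finite parameter sets in \cite{SZP}, and for parameter-dependent low-rank approximation in \cite{KL}.

\subsection{Main contributions}

We approximate all eigenvalues below a level $\Lambda$ to relative accuracy $\eps$, with failure probability $\delta$. No eigenvalue is assumed to be simple or separated.

\begin{itemize}
\item \emph{A certificate for the continuum.} A subspace that is inaccurate at even one point of $\calD$ passes $\lceil\frac83\ln(1/\delta)\rceil$ random tests with probability at most $\delta$ (Theorems~\ref{thm:prop} and~\ref{thm:cert}). This number is the same for all $p$ and $\eps$.
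\item \emph{A nearly smallest subspace.} Adding the vector of each failed test to $\calV$ gives a certified subspace with
\[
\dim\calV\le 10\,d_*(\Lambda_+,\eps_+)+\log_2(1/\delta)
\]
(Theorem~\ref{thm:dim}). Here $d_*$ is the least dimension that solves the same problem at level $\Lambda_+=O(\Lambda\log 2p)$ and tolerance $\eps_+$, which is essentially $\eps^{O(\log 2p)}$. The number of linear solves is $\dim\calV+1$ times logarithmic factors.
\item \emph{Arbitrarily many parameters.} If the influence of the parameters decays, the factors $\log 2p$ disappear. For discretized elliptic problems the number of solves is then polynomial in $1/\eps$, uniformly in $p$ (Theorem~\ref{thm:decay}).
\item \emph{Singular values.} The results apply to $\sigma_{\min}$, also where $A(\mu)$ is singular (Theorem~\ref{thm:sv}). For fixed $p$ there is a deterministic certificate as well.
\item \emph{Lower bounds.} A deterministic sampling method needs $\binom{p+k}{k}$ samples, with $k$ of order $\log(1/\eps)$, and the power $\log p$ in the working tolerance is unavoidable (Theorem~\ref{thm:lower}).
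\end{itemize}

Several ingredients are classical. The reduction from a convex body to a segment is due to Brudnyi and Ganzburg \cite{BG}; see \cite{NSV} for related estimates for analytic functions. Gaussian norm tests go back to \cite{Dix}. Our algorithm is the adaptive range finder of \cite{HMT}, applied to a resolvent power with a new random parameter for each vector. The volume argument in Section~\ref{sec:size} is modeled on \cite{DPW}.

\subsection{Outline}

Section~\ref{sec:bounds} derives the eigenvalue bounds and extends them from a part of $\calD$ to all of it. Section~\ref{sec:frame} presents the framework, and Section~\ref{sec:size} bounds the size of its subspace. Singular values are treated in Section~\ref{sec:sv} and lower bounds in Section~\ref{sec:lower}. A scalar lemma is proved in the appendix.

\subsection{Notation}

The Euclidean and spectral norms are written $\|\cdot\|$. For $X\succ0$ we put $\|v\|_X=(v^*Xv)^{1/2}$, with associated distance $\dist_X$. We write $\real B=(B+B^*)/2$. The open ellipse with foci $\pm1$ and semiaxis sum $R>1$ is $\calE_R$; each of its points lies within distance $R-1$ of $[-1,1]$. Segments are parametrized affinely by $[-1,1]$. A standard complex Gaussian vector $g$ satisfies $\E gg^*=I$.

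\section{Lower and upper bounds over the domain}\label{sec:bounds}

\subsection{Setting}

We shift and scale the Hermitian problem so that it is positive definite, and call the result $H(\mu)$.

\begin{assumption}\label{ass:main}
The Hermitian function $H$ is continuous on $\calD$, and there are $X\succeq I$, $K\ge1$ and $R>1$ with the following properties.
\begin{enumerate}
\item $H(\mu)\preceq KX$ for all $\mu\in\calD$.
\item The restriction of $H$ to any segment in $\calD$ extends holomorphically to $\calE_R$, and $\real H(z)\succeq X$ there.
\end{enumerate}
\end{assumption}

Every Hermitian family \eqref{eq:sep} can be brought to this form. Shift it so that $H(\mu)\succeq2I$ on $\calD$, for which a crude norm bound suffices. Then take $X=I$, and take $R$ so close to $1$ that $\sum_i|\theta_i(z)-\theta_i(t)|\,\|A_i\|\le1$ along segments whenever $t\in[-1,1]$ and $|z-t|\le R-1$.

For elliptic problems, $X$ is a reference stiffness matrix and the constants do not depend on the mesh. Suppose that $H$ depends affinely on $\mu$ and $2X\preceq H(\mu)\preceq KX$ on $\calD$. On a segment, the derivative of $H$ lies between $\pm KX/2$, so $\real H(z)=H(\real z)\succeq X$ for $|\real z|\le1+2/K$. Hence Assumption~\ref{ass:main} holds with $R=1+2/\sqrt K$.

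For problems with very many parameters we also consider the following special case.

\begin{assumption}\label{ass:decay}
A nonnegative sequence $(b_i)_{i\ge1}$ and $\alpha>0$ are fixed, with $b:=\sum b_i<1$ and $\sum i^\alpha b_i<\infty$. We have $\calD=[-1,1]^p$ and
\[
H(\mu)=H_0+\sum_{i=1}^p\mu_iH_i,\qquad -b_iH_0\preceq H_i\preceq b_iH_0,\qquad X:=\tfrac{1-b}{2}H_0\succeq I .
\]
\end{assumption}

By the preceding paragraph, this implies Assumption~\ref{ass:main} with $K=4/(1-b)$. From now on Assumption~\ref{ass:main} is in force.

Let $1\le\lambda_1(\mu)\le\lambda_2(\mu)\le\dots$ be the eigenvalues of $H(\mu)$. Let $\lambda_j^\calV(\mu)$ be those of $V^*H(\mu)V$, with $\lambda_j^\calV=\infty$ for $j>\dim\calV$. We always have $\lambda_j\le\lambda^\calV_j$.

\begin{definition}
Let $\Lambda\ge1$ and $0<\eps<1$. A subspace $\calV$ is \emph{$(\Lambda,\eps)$-accurate} if
\begin{equation}\label{eq:acc}
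(1-\eps)\,\lambda_j^\calV(\mu)\le\lambda_j(\mu)\qquad\text{whenever }\lambda_j(\mu)\le\Lambda,
\end{equation}
for all $\mu\in\calD$. The least dimension of such a subspace is $d_*(\Lambda,\eps)$.
\end{definition}

An accurate subspace gives the enclosure
\[
\min\{\Lambda,(1-\eps)\lambda_1^\calV(\mu)\}\le\lambda_1(\mu)\le\lambda_1^\calV(\mu)\qquad(\mu\in\calD).
\]
If $\Lambda\ge\max_\calD\lambda_1$, which any trial vector allows us to arrange, then $\lambda_1^\calV-\lambda_1\le\eps\Lambda/(1-\eps)$ on $\calD$.

\subsection{Bounds at a single parameter value}

Let $P$ be the $X$-orthogonal projector onto $\calV$. For $\tau>0$ and an integer $m\ge1$ define
\begin{equation}\label{eq:res}
T(\mu)=(I+\tau H(\mu))^{-1},\qquad F(\mu)=\sqrt\tau\,X^{1/2}(I-P)T(\mu)^m,\qquad \rho(\mu)=\|F(\mu)\| .
\end{equation}
The first part of the next lemma is a standard Ritz estimate \cite{KO}.

\begin{lemma}\label{lem:ritz}
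Fix $\mu\in\calD$, write $H=H(\mu)$, and let $\calU$ be spanned by the eigenvectors of $H$ with eigenvalues at most $\Lambda$. Either of the following conditions implies \eqref{eq:acc} at $\mu$.
\begin{enumerate}
\item $\dist_H(u,\calV)^2\le\eps\|u\|_H^2$ for all $u\in\calU$.
\item $(K/\tau)(1+\tau\Lambda)^{2m}\rho(\mu)^2\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume the first condition, and let $Q$ be the $H$-orthogonal projector onto $\calV$. In the $H$-inner product, $QH^{-1}Q$ is self-adjoint, and its nonzero eigenvalues are the numbers $1/\lambda_j^\calV$. They are also the nonzero eigenvalues of $H^{-1/2}QH^{-1/2}$. If $\lambda_j\le\Lambda$ and $u$ lies in the span of the first $j$ eigenvectors, the quadratic form of the latter operator satisfies
\[
\|QH^{-1/2}u\|_H^2\ge(1-\eps)\|H^{-1/2}u\|_H^2\ge(1-\eps)\lambda_j^{-1}\|u\|_H^2 .
\]
The Courant--Fischer theorem gives \eqref{eq:acc}.

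Now assume the second condition. Every $u\in\calU$ equals $T(\mu)^mw$ with $\|w\|\le(1+\tau\Lambda)^m\|u\|$. Since $I\preceq H\preceq KX$,
\[
\dist_H(u,\calV)\le\sqrt K\,\|(I-P)u\|_X\le\sqrt{K/\tau}\,\rho(\mu)(1+\tau\Lambda)^m\|u\|_H ,
\]
so the first condition holds.
\end{proof}

The residual stays bounded at complex parameters, regardless of $m$ and $\calV$.

\begin{lemma}\label{lem:bounded}
If $H(z)$ is holomorphic with $\real H(z)\succeq X$ on $\calE_R$, then $F(z)$ is holomorphic with $\|F(z)\|\le1$ on $\calE_R$.
\end{lemma}

\begin{proof}
If $(I+\tau H(z))y=g$, then $\|y\|^2+\tau\|y\|_X^2\le\real(y^*g)\le\|y\|\|g\|$. Thus $T(z)$ exists, $\|T(z)\|\le1$ and $\sqrt\tau\|X^{1/2}T(z)\|\le1$. It remains to note that $\|(I-P)v\|_X\le\|v\|_X$.
\end{proof}

\subsection{From a part of the domain to all of it}

\begin{definition}
An exponent $\vartheta\in(0,1]$ is \emph{admissible} for $\beta\in(0,1)$ if the following holds for all $\calV$, $\tau$, $m$ and $\eta\in(0,1)$. If $\rho\le\eta$ outside a set of volume at most $\beta\operatorname{vol}\calD$, then $\rho\le\eta^\vartheta$ on all of $\calD$.
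\end{definition}

We need a form of the two-constants theorem, proved in Appendix~\ref{app}. For $0<\ell<1$ put
\[
\vartheta_R(\ell)=\max\Big\{1-\frac{2\artanh\sqrt{1-\ell}}{\ln R},\ \frac{c_R}{\ln(2\ee R/\ell)}\Big\},\qquad c_R=\ln\coth\frac{\pi^2}{4\ln R}.
\]

\begin{lemma}\label{lem:two}
Let $h$ be holomorphic with $|h|\le1$ on $\calE_R$. If $|h|\le\eta<1$ on a compact subset of $[-1,1]$ of length at least $2\ell$, then $|h|\le\eta^{\vartheta_R(\ell)}$ on $[-1,1]$.
\end{lemma}

The lemma also holds for the norm of a matrix function, as one sees by applying it to $x^*F(z)y$ for unit vectors $x$ and $y$.

\begin{theorem}\label{thm:prop}
\leavevmode
\begin{enumerate}
\item For every $\beta\in(0,1)$, the exponent $\vartheta_R(1-\beta^{1/p})$ is admissible. It tends to $1$ as $\beta\to0$, and for $\beta=1/2$ it is at least $c_R/\ln(4\ee Rp)$.
\item Under Assumption~\ref{ass:decay}, there is an admissible exponent for $\beta=1/2$ that depends only on $(b_i)$ and $\alpha$, and not on $p$.
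\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=\{\nu\in\calD:\rho(\nu)\le\eta\}$. This set is compact, and we suppose that its volume is at least $(1-\beta)\operatorname{vol}\calD$. Fix $\mu\in\calD$.

\emph{Part 1.} Put $\ell=1-\beta^{1/p}$. We claim that $G$ occupies a fraction at least $\ell$ of some segment from $\mu$ to the boundary of $\calD$. Otherwise, on each such segment of length $r>0$, the integral of $t^{p-1}$ over the radii $t$ that belong to $G$ is less than
\[
\int_{(1-\ell)r}^r t^{p-1}\,dt=(1-\beta)\int_0^rt^{p-1}\,dt .
\]
Integration over the directions gives $\operatorname{vol}G<(1-\beta)\operatorname{vol}\calD$, a contradiction. Lemmas~\ref{lem:bounded} and~\ref{lem:two} on this segment yield $\rho(\mu)\le\eta^{\vartheta_R(\ell)}$. For $\beta=1/2$, use $1-2^{-1/p}\ge1/(2p)$.

\emph{Part 2.} We replace segments by curves along which the less important coordinates leave $\mu$ faster. Let $k_i=\lceil\log_2(4i(i+1))\rceil$, so that $\sum2^{-k_i}\le1/4$ and $k_i\le4+2\log_2i$. For $\nu\in\calD$ define $\gamma^\nu:[-1,1]\to\calD$ by
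\[
\gamma^\nu_i(t)=\nu_i+(\mu_i-\nu_i)\Big(\frac{1-t}2\Big)^{k_i}.
\]
Then $\gamma^\nu(-1)=\mu$. Let $\nu$ be uniform on $\calD$ and fix $t\in[0,1]$. The point $\gamma^\nu(t)$ is uniform on a box of relative volume at least $\prod(1-2^{-k_i})\ge3/4$. It therefore lies in $G$ with probability at least $1/3$. By Fubini's theorem there is a $\nu$ for which $\{t\in[0,1]:\gamma^\nu(t)\in G\}$ has length at least $1/3$.

For $z\in\calE_{1+e}$, comparison with the nearest point of $[-1,1]$ gives
\[
|\gamma_i^\nu(z)|\le1+2\big((1+e/2)^{k_i}-1\big).
\]
For small $e$, we have $(1+e/2)^{k_i}\le C_\alpha i^\alpha$. By dominated convergence there is $e>0$, depending only on $(b_i)$ and $\alpha$, such that $\sum b_i|\gamma_i^\nu(z)|\le(1+b)/2$ on $\calE_{1+e}$. Then $\real H(\gamma^\nu(z))\succeq\frac{1-b}2H_0=X$. Lemmas~\ref{lem:bounded} and~\ref{lem:two} along $\gamma^\nu$ give $\rho(\mu)\le\eta^{\vartheta}$ with $\vartheta=\vartheta_{1+e}(1/6)$.
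\end{proof}

\section{A subspace framework}\label{sec:frame}

Let $\Lambda\ge1$ and $\eps,\delta\in(0,1)$ be given. Choose $\beta\in(0,1)$, an admissible exponent $\vartheta$, and $\omega\in(0,1/4]$. The default values are $\beta=1/2$ and $\omega=1/4$. Set $\tau=\omega\vartheta/\Lambda$, and let $S\ge\max\{1,\tr(I+\tau X)^{-2}\}$; the choice $S=n$ is always valid. Finally, set
\begin{equation}\label{eq:par}
L=\Big\lceil\frac4{3\beta}\ln\frac n\delta\Big\rceil,\qquad
m=\Big\lceil\frac1{\omega^2}\max\Big\{\frac1{2\vartheta}\ln\frac{4K}{\tau\eps},\ \ln(600SL^2)\Big\}\Big\rceil,\qquad
\eta=\ee^{-\omega(1+\omega)m}.
\end{equation}
Note that $m\ge2$ and $2\eta<1$.

A \emph{probe} is a vector
\[
y=\sqrt\tau\,T(\nu)^mg,
\]
where $\nu$ is uniform on $\calD$ and $g$ is an independent standard complex Gaussian vector. It costs $m$ solves with the single matrix $I+\tau H(\nu)$. A subspace \emph{passes} the probe if $\dist_X(y,\calV)\le\eta$.

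\begin{algorithm}[ht]
\caption{Randomized subspace framework for uniform approximation over $\calD$}\label{alg}
\begin{algorithmic}[1]
\Require $H$, $X$, $\calD$ and the parameters $\tau$, $L$, $m$, $\eta$.
\Ensure A subspace that is $(\Lambda,\eps)$-accurate with probability at least $1-\delta$.
\State $\calV\gets\{0\}$.
\Repeat
\State Draw a new independent probe $y$.
\If{$\dist_X(y,\calV)>\eta$}
\State $\calV\gets\calV+\operatorname{span}\{y\}$.
\EndIf
\Until{the current $\calV$ has passed $L$ consecutive probes.}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cert}
\leavevmode
\begin{enumerate}
\item A fixed subspace that is not $(\Lambda,\eps)$-accurate passes $J$ independent probes with probability at most $\ee^{-3\beta J/4}$.
\item Algorithm~\ref{alg} terminates after at most $mL(\dim\calV+1)$ linear solves. With probability at least $1-\delta$, its output satisfies \eqref{eq:acc} simultaneously for all $\mu\in\calD$.
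\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\{\rho>2\eta\}$ has relative volume at most $\beta$. Then $\rho\le(2\eta)^\vartheta$ on $\calD$. Since $1+\tau\Lambda\le\ee^{\omega\vartheta}$,
\[
\frac K\tau(1+\tau\Lambda)^{2m}\rho^2\le\frac{4K}\tau\,\ee^{-2\omega^2\vartheta m}\le\eps ,
\]
and $\calV$ is accurate by Lemma~\ref{lem:ritz}. Hence, if $\calV$ is not accurate, $\rho(\nu)>2\eta$ with probability greater than $\beta$.

Given such a $\nu$, let $v$ be a dominant unit right singular vector of $F(\nu)$. Then
\[
\dist_X(y,\calV)=\|F(\nu)g\|\ge\rho(\nu)|v^*g|,
\]
and $|v^*g|>1/2$ with probability $\ee^{-1/4}>3/4$. Each probe thus fails with probability at least $3\beta/4$, which proves part~1.

Each subspace in Algorithm~\ref{alg} is tested at most $L$ times, and each failure raises the dimension by one. This gives termination and the number of solves. At most $n$ proper subspaces are tested, and $\C^n$ is accurate. Conditionally on the past, an inaccurate subspace passes all its $L$ probes with probability at most $\delta/n$. A union bound completes the proof.
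\end{proof}

\begin{remark}
The proof allows any initial subspace. A subspace obtained by an uncertified method can therefore be checked, and repaired if necessary. The value of $S$ plays no role in the certificate.
\end{remark}

\section{Size of the subspace}\label{sec:size}

\subsection{Comparison with the best subspace}

Define
\begin{equation}\label{eq:plus}
\Lambda_+=\frac{(1+\omega)^4}{\vartheta}\,\Lambda,\qquad \xi=\eta^{1+\omega},\qquad \eps_+=\frac{\omega\xi^2}{\Lambda_+}.
\end{equation}

\begin{theorem}\label{thm:dim}
With probability at least $1-\delta$, the output of Algorithm~\ref{alg} satisfies
\[
\dim\calV\le\Big(2+\frac2\omega\Big)\,d_*(\Lambda_+,\eps_+)+\log_2\frac1\delta .
\]
\end{theorem}

For the default values the factor is $10$ and $\Lambda_+<2.5\Lambda/\vartheta$. Also $\ln(1/\eps_+)=O(m)$, where $m=O(\vartheta^{-1}\ln(K/\tau\eps)+\ln(2SL))$. By Theorem~\ref{thm:prop}, $1/\vartheta=O(\log 2p)$ for fixed $R$, and $1/\vartheta=O(1)$ under Assumption~\ref{ass:decay}. Smaller values of $\beta$ and $\omega$ bring $\Lambda_+$ as close to $\Lambda$ as desired.

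We first show that probes lie close to every subspace that is accurate in this stronger sense.

\begin{lemma}\label{lem:close}
If $\calW$ is $(\Lambda_+,\eps_+)$-accurate, then a probe satisfies $\E\|y\|_X^2\le S$ and $\E\dist_X(y,\calW)^2\le5S\xi^2$.
\end{lemma}

\begin{proof}
We condition on $\nu$. Let $u_j$ be orthonormal eigenvectors of $H=H(\nu)$, and put $t_j=(1+\tau\lambda_j)^{-1}$. Since $X\preceq H$, we have $\sum t_j^2\le S$ and
\begin{equation}\label{eq:moments}
\E\|y\|_X^2\le\sum_j\tau\lambda_jt_j^{2m}\le S,\qquad
\E\dist_X(y,\calW)^2\le\sum_j\tau t_j^{2m}\dist_H(u_j,\calW)^2 .
\end{equation}
We split the last sum at $\Lambda'=\Lambda_+/(1+\omega)$.

The number $x=\tau\Lambda'=\omega(1+\omega)^3$ is at most $2\omega\le1/2$. Hence $\ln(1+x)\ge x/(1+x/2)\ge\omega(1+\omega)^2$, and so $(1+x)^{-m}\le\xi$. Using $\dist_H(u_j,\calW)^2\le\lambda_j$, the terms with $\lambda_j>\Lambda'$ contribute at most
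\[
\sum_{\lambda_j>\Lambda'}t_j^{2m-1}\le S(1+x)^{3-2m}\le3.5\,S\xi^2 .
\]

For the remaining terms, let $r$ be the number of eigenvalues at most $\Lambda_+$. Then $r\le S(1+\tau\Lambda_+)^2\le3S$. Let $Q$ be the $H$-orthogonal projector onto the span of the first $r$ Ritz vectors from $\calW$, and put $q_j=\|Qu_j\|_H^2/\lambda_j\in[0,1]$. Taking traces in the $H$-inner product gives $\sum_jq_j=r$ and $\sum_jq_j/\lambda_j=\sum_{j\le r}1/\lambda_j^\calW$. By accuracy and $\lambda_j\ge1$,
\[
r\eps_+\ge\sum_{j\le r}\Big(\frac1{\lambda_j}-\frac1{\lambda_j^\calW}\Big)
=\sum_{j\le r}\Big(\frac1{\lambda_j}-\frac1{\Lambda_+}\Big)(1-q_j)+\sum_{j>r}\Big(\frac1{\Lambda_+}-\frac1{\lambda_j}\Big)q_j .
\]
All terms on the right are nonnegative, and $1/\lambda_j-1/\Lambda_+\ge\omega/\Lambda_+$ when $\lambda_j\le\Lambda'$. Therefore $\sum_{\lambda_j\le\Lambda'}(1-q_j)\le r\xi^2$. Since $\dist_H(u_j,\calW)^2\le\lambda_j(1-q_j)$, these terms contribute at most $xr\xi^2\le1.5\,S\xi^2$ to \eqref{eq:moments}.
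\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $\calW$ be $(\Lambda_+,\eps_+)$-accurate of dimension $d=d_*(\Lambda_+,\eps_+)$, and put
\[
N=\lceil(2+2/\omega)d+\log_2(1/\delta)\rceil .
\]
We regard the probes as an infinite independent sequence $y_1,y_2,\dots$, and measure volumes in the $X$-inner product.

Write $y_i=w_i+z_i$, where $w_i$ is the $X$-orthogonal projection of $y_i$ onto $\calW$. In the multilinear expansion of $y_1\wedge\dots\wedge y_N$, every term with more than $d$ factors $w_i$ vanishes. With $a=\sqrt{5S}$, Lemma~\ref{lem:close} gives $\E\|w_i\|_X\le a$ and $\E\|z_i\|_X\le a\xi$. By Hadamard's inequality and independence,
\[
\E\|y_1\wedge\dots\wedge y_N\|_X\le(2a)^N\xi^{N-d}.
\]

If $\dim\calV\ge N$, the first $N$ vectors added to $\calV$ are among $y_1,\dots,y_{NL}$. Each is at distance more than $\eta$ from the span of its predecessors, so their volume exceeds $\eta^N$. Markov's inequality and a union bound give
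\[
\Pr(\dim\calV\ge N)\le\binom{NL}N\frac{(2a)^N\xi^{N-d}}{\eta^N}\le(2\ee La\,\eta^\omega)^N\,\eta^{-(1+\omega)d}.
\]
By \eqref{eq:par}, $\eta^{-\omega}\ge600SL^2\ge(4\ee La)^2$. The right-hand side is therefore at most
\[
2^{-N}\eta^{\omega N/2-(1+\omega)d}\le2^{-N}\le\delta .\qedhere
\]
\end{proof}

\subsection{A priori bounds}

For fixed $p$, the residual \eqref{eq:res} also gives a deterministic certificate. We use two facts about interpolation at the $k+1$ Chebyshev points of $[-1,1]$ \cite[Thms.~8.2 and~15.2]{Tre}. The Lebesgue constant is at most $\mathcal L_k=1+\frac2\pi\ln(k+1)$. For a holomorphic function bounded by $1$ on $\calE_R$, the interpolation error is at most $4R^{-k}/(R-1)$.

\begin{theorem}\label{thm:grid}
Let $\calD$ be a box, let $m\ge1$, and put $k=\lceil m\ln3/\ln R\rceil$. Suppose that $\calV$ contains the eigenvectors with eigenvalues at most $2\Lambda$ at the $(k+1)^p$ tensor Chebyshev points of $\calD$. Then $\calV$ is $(\Lambda,\eps)$-accurate whenever
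\[
K\Lambda\,\mathcal L_k^{2p}\Big(2+\frac{4p}{R-1}\Big)^2\Big(\frac23\Big)^{2m}\le\eps<1 .
\]
In particular, for fixed $p$ and $R$, it suffices to solve $O(\ln^p(2K\Lambda/\eps))$ eigenvalue problems.
\end{theorem}

\begin{proof}
Take $\tau=1/\Lambda$. At a grid point, $F$ annihilates the eigenvectors in $\calV$, so
\[
\rho\le\sup_{\lambda>2\Lambda}\sqrt{\tau\lambda}\,(1+\tau\lambda)^{-m}\le2\cdot3^{-m}.
\]
Let $\rho_i$ be the maximum of $\rho$ over the points whose last $p-i$ coordinates are grid values. Interpolation in the $i$th coordinate and Lemma~\ref{lem:bounded} give $\rho_i\le\mathcal L_k\rho_{i-1}+4\cdot3^{-m}/(R-1)$. Hence $\rho\le\mathcal L_k^p(2+4p/(R-1))3^{-m}$ on $\calD$, and Lemma~\ref{lem:ritz} applies.
\end{proof}

Thus, on a box, $d_*(\Lambda,\eps)=O(r\ln^p(2K\Lambda/\eps))$, where $r$ bounds the number of eigenvalues up to $2\Lambda$. By Theorem~\ref{thm:dim}, Algorithm~\ref{alg} inherits a polylogarithmic bound.

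For large $p$ we adapt the Taylor approximation technique for linear problems \cite{CD}. The eigenvalue is treated as one more parameter, which makes crossings irrelevant.

\begin{theorem}\label{thm:decay}
Let Assumption~\ref{ass:decay} hold, let $q>1/\alpha$, and let $r$ be the number of eigenvalues of $H_0$ that are at most $2\Lambda/(1-b)$. Then
\[
d_*(\Lambda,\eps)\le Cr\,(r/\eps)^{q/2},
\]
where $C$ does not depend on $p$, $n$, $\Lambda$ or $\eps$.

Suppose also that $\lambda_j(H_0)\ge cj^{2/3}$ for all $j$, as for second-order elliptic operators in up to three space dimensions. Use the default values of $\beta$ and $\omega$, the exponent from part~2 of Theorem~\ref{thm:prop}, and the least permitted $S$. Then, with probability at least $1-2\delta$, Algorithm~\ref{alg} returns a $(\Lambda,\eps)$-accurate subspace after at most $(\Lambda L/\eps)^{C'}$ linear solves. Here $C'$ depends only on $(b_i)$, $\alpha$ and $c$.
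\end{theorem}

\begin{proof}
Put $b_0=(1-b)/2$. Let $\Pi$ be the spectral projector of $H_0$ for the eigenvalues up to $\Lambda/b_0$; it has rank $r$. Define
\[
B_0=\Lambda(I-\Pi)H_0^{-1},\qquad B_i=-(I-\Pi)H_0^{-1}H_i\quad(1\le i\le p).
\]
In the $H_0$-norm, $\|B_i\|\le b_i$ for $0\le i\le p$. Let $H(\mu)u=\lambda u$ with $\lambda\le\Lambda$, and put $x=(\lambda/\Lambda,\mu)\in[-1,1]^{p+1}$. Then $u=\Pi u+\sum_{i\ge0}x_iB_iu$. The Neumann series gives
\[
u=\sum_\iota x^\iota\,W_\iota\Pi u,\qquad \|W_\iota\|\le\frac{|\iota|!}{\iota!}\prod_ib_i^{\iota_i},
\]
where $\iota$ runs over multi-indices and the $W_\iota$ do not depend on $x$.

Let $w_0=1+e$ and $w_i=1+e\,i^\alpha$, with $e>0$ so small that $\sum_{i\ge0}b_iw_i<1$. By the multinomial theorem, $\sum_\iota w^\iota\|W_\iota\|\le C$. For $M\ge1$, the number of indices with $w^\iota\le M$ is at most
\[
M^q\prod_{i\ge0}(1-w_i^{-q})^{-1}\le CM^q,
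\]
because $q\alpha>1$. Let $\calW$ be the sum of the ranges of $W_\iota\Pi$ over these indices. Then $\dim\calW\le CrM^q$ and $\dist_{H_0}(u,\calW)\le CM^{-1}\|u\|_{H_0}$.

Since $(1-b)H_0\preceq H(\mu)\preceq2H_0$, the two energy norms are equivalent, and $H(\mu)$ has at most $r$ eigenvalues up to $\Lambda$. Every $u$ in the span of their eigenvectors therefore satisfies $\dist_{H(\mu)}(u,\calW)\le C\sqrt r\,M^{-1}\|u\|_{H(\mu)}$. Taking $M$ proportional to $\sqrt{r/\eps}$ and applying Lemma~\ref{lem:ritz} proves the first claim.

Under the growth condition, $S=O(\Lambda^2)$ and $1/\vartheta=O(1)$. Consequently $m=O(\ln(2\Lambda L/\eps))$ and $\Lambda_+=O(\Lambda)$, while $1/\eps_+$ is polynomial in $\Lambda L/\eps$. At level $\Lambda_+$ we have $r=O(\Lambda^{3/2})$. The second claim now follows from the first and Theorems~\ref{thm:cert} and~\ref{thm:dim}; constant factors can be absorbed into $C'$ because $L\ge2$ for $n\ge2$.
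\end{proof}

\section{Approximation for the smallest singular value}\label{sec:sv}

Now let $A(\mu)$ be non-Hermitian, with singular values $\sigma_1(\mu)\le\sigma_2(\mu)\le\dots$. Let $\sigma_j^\calV(\mu)$ be those of $A(\mu)V$, with the value $\infty$ for $j>\dim\calV$. To approximate the singular values up to a level $s>0$, put
\begin{equation}\label{eq:Hsv}
G(\mu)=I+s^{-2}A(\mu)^*A(\mu),\qquad H(\mu)=4G(\mu),\qquad\Lambda=8 .
\end{equation}
An application of $T(\nu)$ is then a regularized least-squares solve. Since $H\succeq4I$, no information about $\sigma_1$ is needed in advance. For any family \eqref{eq:sep}, Assumption~\ref{ass:main} holds with $X=I$ and $R$ close to $1$, as in Section~\ref{sec:bounds}. For affine dependence there are explicit constants that do not involve $\|A(\mu)\|$.

\begin{lemma}\label{lem:sv}
Suppose that $A$ depends affinely on $\mu$ and that, for some $\Gamma>0$,
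\begin{equation}\label{eq:rel}
\|(A(\mu')-A(\mu))u\|^2\le\Gamma^2\big(s^2\|u\|^2+\|A(\mu)u\|^2\big)\qquad(\mu,\mu'\in\calD,\ u\in\C^n).
\end{equation}
Fix $\mu_0\in\calD$. Then \eqref{eq:Hsv} satisfies Assumption~\ref{ass:main} with
\[
X=I+\frac{G(\mu_0)}{(1+\Gamma)^2},\qquad K=4(1+\Gamma)^4,\qquad R=1+\frac1{5\Gamma}.
\]
\end{lemma}

\begin{proof}
Let $B(\mu)$ be the matrix $A(\mu)/s$ stacked on $I$, so that $G=B^*B$. Condition \eqref{eq:rel} says that $\|(B(\mu')-B(\mu))u\|\le\Gamma\|B(\mu)u\|$. Thus $G(\mu')\preceq(1+\Gamma)^2G(\mu)$ for all $\mu,\mu'\in\calD$. It follows that $H(\mu)\preceq KX$ and $X\preceq2G(\mu)$.

On a segment, the constant derivative $B'$ satisfies $\|B'u\|\le\Gamma\|B(t)u\|$ for all $t\in[-1,1]$. The holomorphic extension of $G$ is $G(z)=B(\bar z)^*B(z)$. For $|z-t|\le1/(5\Gamma)$ we obtain
\[
\real\big(u^*G(z)u\big)\ge\Big(1-\frac25-\frac1{25}\Big)\|B(t)u\|^2\ge\frac12\,u^*G(t)u .
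\]
Hence $\real H(z)\succeq2G(t)\succeq X$ on $\calE_R$.
\end{proof}

\begin{theorem}\label{thm:sv}
Let $0<\eps_\sigma\le s$ and $\eps=\eps_\sigma^2/(4s^2)$. Construct $\calV$ for \eqref{eq:Hsv} in one of two ways:
\begin{enumerate}
\item by Algorithm~\ref{alg};
\item if $\calD$ is a box, as the span of the right singular vectors with singular values at most $\sqrt3\,s$ at the grid points of Theorem~\ref{thm:grid}.
\end{enumerate}
Then, for all $\mu\in\calD$ and all $j$,
\begin{equation}\label{eq:svbound}
\min\Big\{s,\ \sqrt{\max\{0,\sigma_j^\calV(\mu)^2-\eps_\sigma^2\}}\Big\}\le\sigma_j(\mu)\le\sigma_j^\calV(\mu).
\end{equation}
In the first case this holds with probability at least $1-\delta$, and Theorem~\ref{thm:dim} bounds $\dim\calV$. In the second case it holds with certainty.
\end{theorem}

\begin{proof}
We have $\lambda_j=4(1+\sigma_j^2/s^2)$, and likewise for the projected values. The levels $\Lambda=8$ and $2\Lambda$ correspond to $s$ and $\sqrt3\,s$. By Theorem~\ref{thm:cert} or~\ref{thm:grid}, $\calV$ is $(8,\eps)$-accurate. If $\sigma_j\le s$, then \eqref{eq:acc} gives
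\[
(\sigma_j^\calV)^2-\sigma_j^2\le\frac\eps{1-\eps}(s^2+\sigma_j^2)\le\eps_\sigma^2 .
\]
If $\sigma_j>s$, the lower bound is trivial.
\end{proof}

\begin{remark}
The bounds \eqref{eq:svbound} are cheap to evaluate. Let $d=\dim\calV$, and compute once the thin QR factorization $[A_1V,\dots,A_\kappa V]=Q[C_1,\dots,C_\kappa]$. Then $\sigma_j^\calV(\mu)$ is a singular value of the matrix $\sum\theta_i(\mu)C_i$, which has $d$ columns and at most $\kappa d$ rows. The cost is $O(\kappa^2d^2+\kappa d^3)$. This avoids both the linear programs and the $O(\kappa^4)$ residual evaluation discussed in \cite{MMG}.
\end{remark}

\begin{remark}
For pseudospectra, $A(\mu)=M-(\mu_1+\mathrm i\mu_2)I$, and \eqref{eq:rel} holds with $\Gamma=\operatorname{diam}(\calD)/s$. The constants $K$ and $R$ are thus independent of $M$, however large or nonnormal it is. The domain may contain eigenvalues of $M$.
\end{remark}

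\section{Limits of sampling}\label{sec:lower}

A \emph{sampling method} knows $X$, $K$ and $R$, and obtains the matrices $H(\nu)$ at adaptively chosen points $\nu\in\calD$. This covers Algorithm~\ref{alg} and any test based on snapshots alone. It does not cover methods that inspect the individual terms of \eqref{eq:sep}.

Let $\calD=[-1,1]^p$ and $M>1$, and consider
\[
H_{[h]}(\mu)=\begin{bmatrix}2&\sqrt M\,h(\mu)\\ \sqrt M\,h(\mu)&2M\end{bmatrix},\qquad
X=\begin{bmatrix}1&0\\0&M\end{bmatrix},\qquad
\calV=\operatorname{span}\begin{bmatrix}1\\0\end{bmatrix}.
\]
We allow the real polynomials $h$ for which Assumption~\ref{ass:main} holds with $K=3$ and a given $R$. The task is to accept $\calV$ if $h=0$, in which case it is exact, and to reject it if it is not $(2,\eps)$-accurate.

By Theorem~\ref{thm:cert}, $\lceil\frac83\ln(1/\delta)\rceil$ probes reject an inaccurate $\calV$ with probability at least $1-\delta$. For $h=0$ and large $M$ they accept with probability at least $1-\delta$. Indeed, with $S=2$ the parameters \eqref{eq:par} do not depend on $M$, and $\rho=\sqrt{\tau M}(1+2\tau M)^{-m}\to0$ as $M\to\infty$.

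\begin{theorem}\label{thm:lower}
Let $0<\eps<R^{-2}/4$, and let $k$ be the largest integer with $R^{-2k}>4\eps$.
\begin{enumerate}
\item Every deterministic sampling method for this task needs at least $\binom{p+k}k$ samples.
\item Suppose that each sample may carry a Hermitian error $E$ with
\[
\|X^{-1/2}EX^{-1/2}\|\le(4\eps)^{\ln p/(16\ln R)} .
\]
Then every randomized sampling method that is correct with probability at least $2/3$ needs at least $\frac16\ee^{\sqrt p/2}$ samples.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be a real polynomial of total degree at most $k$ with $\max_\calD|f|=1$, and put $h=R^{-k}f$. A polynomial of degree $k$ that is bounded by $1$ on $[-1,1]$ is bounded by $R^k$ on $\calE_R$. Hence $|h|\le1$ on the ellipse of every segment, and Assumption~\ref{ass:main} holds. The trial vector $(1,-h/(2\sqrt M))$ gives $\lambda_1\le2-h^2/2$, whereas $\lambda_1^\calV=2$. Since $\max h^2>4\eps$, the subspace $\calV$ is not $(2,\eps)$-accurate.

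For part~1, run the method on $h=0$. If it uses fewer than $\binom{p+k}k$ points, some $f$ as above vanishes at all of them. The method then accepts $H_{[h]}$ as well.

For part~2, take $f(\mu)=(\varsigma\cdot\mu/p)^k$, with $\varsigma$ uniform in $\{\pm1\}^p$. For a fixed $\nu\in\calD$, Hoeffding's inequality shows that $|\varsigma\cdot\nu|\le p^{3/4}$, except with probability $2\ee^{-\sqrt p/2}$. In that case $|h(\nu)|\le p^{-k/4}$. This is within the permitted error, because $k\ge(k+1)/2\ge\ln(1/4\eps)/(4\ln R)$. So $H_{[0]}(\nu)$ is a valid answer to the query $\nu$. With $J$ samples, the run on $H_{[h]}$ therefore agrees with the run on $H_{[0]}$, except with probability $2J\ee^{-\sqrt p/2}$. Correctness requires this probability to be at least $1/3$.
\end{proof}

For fixed $p$, part~1 matches the order $\ln^p(1/\eps)$ in Theorem~\ref{thm:grid}. Part~2 shows that a working tolerance of the form $\eps^{c\log p}$, as in \eqref{eq:par}, cannot be avoided by any method that uses polynomially many samples.

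\section{Conclusion and outlook}

We have shown that uniform accuracy on a continuum of parameters can be certified without global optimization, linear programming or spectral gaps. A resolvent power turns the question into one about a bounded analytic function, which a few random samples can decide. The same samples build a subspace whose dimension is comparable to the best possible for a somewhat harder problem. The method applies equally to singular values.

The results have some limitations. They are stated in exact arithmetic, and we report no numerical experiments. The constant $c_R$ is very small when $R$ is close to $1$, so $\eta$ may fall below machine precision. For small $p$ one can raise $\vartheta$ by choosing a smaller $\beta$, or use Theorem~\ref{thm:grid}. The subspace must also capture all eigenvectors in a spectral window, which is costly when the bottom of the spectrum is crowded. We do not know whether the factor $\log 2p$ in the width of that window is necessary.

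\appendix
\section{Proof of Lemma~\ref{lem:two}}\label{app}

Let $J\subset[-1,1]$ be the compact set in the lemma, of length $|J|\ge2\ell$. We treat the two terms in $\vartheta_R(\ell)$ separately.

\emph{First term.} There is a polynomial $f_k$ of degree at most $k$ with $|h-f_k|\le2R^{-k}/(R-1)$ on $[-1,1]$ \cite[Thm.~8.2]{Tre}. The Remez inequality \cite[Thm.~5.1.1]{BE} states that
\[
\max_{[-1,1]}|f_k|\le T_k(2/\ell-1)\max_J|f_k|,
\]
where $T_k$ is the Chebyshev polynomial. It extends to complex coefficients by taking real parts after a rotation. We have $T_k(2/\ell-1)\le\ee^{k\gamma}$ with $\gamma=2\artanh\sqrt{1-\ell}$. The choice $k=\lceil\ln(1/\eta)/\ln R\rceil$ gives
\[
\max_{[-1,1]}|h|\le\ee^{\gamma}\Big(1+\frac4{R-1}\Big)\eta^{1-\gamma/\ln R}.
\]
The prefactor does not depend on $h$ or $\eta$. We remove it by applying the estimate to $h^N$, taking $N$th roots and letting $N\to\infty$.

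\emph{Second term.} Let $\mathcal G$ be the Green function of $\calE_R$, and put
\[
U(z)=\frac1{|J|}\int_J\mathcal G(z,t)\,dt .
\]
This function is continuous, is harmonic off $J$, and tends to zero at $\partial\calE_R$. We use the subordination principle \cite[Thm.~4.4.4]{Ran}: if $\phi:\Omega_1\to\Omega_2$ is holomorphic, then $\mathcal G_{\Omega_2}(\phi(u),\phi(v))\ge\mathcal G_{\Omega_1}(u,v)$.

The ellipse lies in the disc of radius $2R$ about any $t\in[-1,1]$, so $\mathcal G(z,t)\le\ln(2R/|z-t|)$. Consequently
\[
U(z)\le\frac1{|J|}\int_{-|J|/2}^{|J|/2}\ln\frac{2R}{|t|}\,dt\le\ln\frac{2\ee R}\ell=:\overline U .
\]
The cosine maps the strip $|\operatorname{Im}w|<\ln R$ into $\calE_R$. At real points $u$ and $v$, the Green function of this strip equals $\ln\coth(\pi|u-v|/(4\ln R))$. Taking $u,v\in[0,\pi]$ gives $\mathcal G\ge c_R$ on $[-1,1]^2$. Hence $U\ge c_R$ on $[-1,1]$.

The function $\ln|h|+\ln(1/\eta)\,U/\overline U$ is upper semicontinuous on $\calE_R$ and subharmonic off $J$. It is nonpositive on $J$, and so is its upper limit at $\partial\calE_R$. By the maximum principle it is nonpositive everywhere. Thus $|h|\le\eta^{c_R/\overline U}$ on $[-1,1]$. \qed

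\begin{thebibliography}{99}
\small
\bibitem{AS} R. Andreev and C. Schwab. Sparse tensor approximation of parametric eigenvalue problems. In \emph{Numerical Analysis of Multiscale Problems}, pages 203--241. Springer, 2012.
\bibitem{BE} P. Borwein and T. Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.
\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR Izv.}, 7:345--356, 1973.
\bibitem{CF} T. Chaumont-Frelet. Guaranteed stability bounds for second-order PDE problems satisfying a G\aa rding inequality. arXiv:2601.00404, 2026.
\bibitem{CDDN} A. Cohen, W. Dahmen, R. DeVore and J. Nichols. Reduced basis greedy selection using random training sets. \emph{ESAIM Math. Model. Numer. Anal.}, 54:1509--1524, 2020.
\bibitem{CD} A. Cohen and R. DeVore. Approximation of high-dimensional parametric PDEs. \emph{Acta Numer.}, 24:1--159, 2015.
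\bibitem{DPW} R. DeVore, G. Petrova and P. Wojtaszczyk. Greedy algorithms for reduced bases in Banach spaces. \emph{Constr. Approx.}, 37:455--466, 2013.
\bibitem{Dix} J. D. Dixon. Estimating extremal eigenvalues and condition numbers of matrices. \emph{SIAM J. Numer. Anal.}, 20:812--814, 1983.
\bibitem{GSH} L. Grubi\v si\'c, M. Saarikangas and H. Hakula. Stochastic collocation method for computing eigenspaces of parameter-dependent operators. \emph{Numer. Math.}, 153:85--110, 2023.
\bibitem{HMT} N. Halko, P.-G. Martinsson and J. A. Tropp. Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions. \emph{SIAM Rev.}, 53:217--288, 2011.
\bibitem{HKCHP} D. B. P. Huynh, D. J. Knezevic, Y. Chen, J. S. Hesthaven and A. T. Patera. A natural-norm successive constraint method for inf-sup lower bounds. \emph{Comput. Methods Appl. Mech. Engrg.}, 199:1963--1975, 2010.
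\bibitem{HRSP} D. B. P. Huynh, G. Rozza, S. Sen and A. T. Patera. A successive constraint linear optimization method for lower bounds of parametric coercivity and inf-sup stability constants. \emph{C. R. Math. Acad. Sci. Paris}, 345:473--478, 2007.
\bibitem{KO} A. V. Knyazev and J. E. Osborn. New a priori FEM error estimates for eigenvalues. \emph{SIAM J. Numer. Anal.}, 43:2647--2667, 2006.
\bibitem{KL} D. Kressner and H. Y. Lam. Randomized low-rank approximation of parameter-dependent matrices. \emph{Numer. Linear Algebra Appl.}, 31:e2576, 2024.
\bibitem{MMG} M. Manucci, E. Mengi and N. Guglielmi. Uniform approximation of eigenproblems of a large-scale parameter-dependent Hermitian matrix. arXiv preprint, 2024.
\bibitem{MSZ} M. Manucci, B. Stamm and Z. Zeng. Certified model order reduction for parametric Hermitian eigenproblems. arXiv:2504.02672, 2025.
\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg. Local dimension-free estimates for volumes of sublevel sets of analytic functions. \emph{Israel J. Math.}, 133:269--283, 2003.
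\bibitem{Ran} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{Sir} P. Sirkovi\'c. A reduced basis approach to large-scale pseudospectra computation. \emph{Numer. Linear Algebra Appl.}, 26:e2222, 2019.
\bibitem{SK} P. Sirkovi\'c and D. Kressner. Subspace acceleration for large-scale parameter-dependent Hermitian eigenproblems. \emph{SIAM J. Matrix Anal. Appl.}, 37:695--718, 2016.
\bibitem{SZP} K. Smetana, O. Zahm and A. T. Patera. Randomized residual-based error estimators for parametrized equations. \emph{SIAM J. Sci. Comput.}, 41:A900--A926, 2019.
\bibitem{Tre} L. N. Trefethen. \emph{Approximation Theory and Approximation Practice}. SIAM, 2013.
\end{thebibliography}

\end{document}
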